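\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\renewcommand{\Pr}{\mathbb P}

\title[Pathwise domination for permuted random walks]{Pathwise domination for permuted random walks on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angel, Richey, Spinka and Yehudayoff proved that a lazy random walk $Y$ on the $d$-regular tree, interleaved with arbitrary permutations of the vertices, is at any one time stochastically farther from the root than the ordinary walk $X$. We extend this to whole trajectories: if $h$ is integer-valued and $\sum_t (d-1)^{-h(t)}\le 1$, then the walks can be coupled so that $|Y_t|+h(t)\ge |X_t|$ for all $t$. This condition is sharp. For $d>2$ we deduce a coupling with $|Y_t|\ge |X_t|$ for all large $t$, which answers a question of the same authors, and we determine exactly how fast the lead of $Y$ can be guaranteed to grow.
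\end{abstract}

\maketitle

\section{Introduction}

Random walk on a regular tree of degree at least three escapes from its starting point at linear speed. Angel, Richey, Spinka and Yehudayoff~\cite{ARSY} asked whether this escape can be delayed by an adversary who shuffles the vertices after every step but does not see the walker. They proved that at any one given time the answer is no. They also found that their comparison already fails for a pair of times, and they left open what holds for the trajectory as a whole. This is the question we address: \emph{how far behind can the trajectory be made to fall?}

The answer is given by Kraft's inequality, the condition that characterizes the word lengths of prefix codes. It allows a lag of zero at one time, of $\lceil\log_{d-1}m\rceil$ at each of $m$ times, or of slightly more than $\log_{d-1}t$ at all times $t$. These bounds hold with probability one.

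\subsection{Permuted random walks}

Fix $d\ge2$, and let $\T_d$ be the $d$-regular tree, with vertex set $V$ and root $v_0$. We write $|v|$ for the distance from $v$ to $v_0$, and $B_n=\{v:|v|\le n\}$. Thus $B_n$ is empty for $n<0$. We let $\N=\{0,1,2,\dots\}$.

A step with \textbf{laziness} $\gamma\in[0,1)$ stays in place with probability $\gamma$, and otherwise moves to a uniformly chosen neighbor. The ordinary walk $(X_t)$ starts at $v_0$ and takes such steps. Given a deterministic sequence $(\pi_t)_{t\ge1}$ of bijections of $V$, the \textbf{permuted walk} $(Y_t)$ starts at $v_0$, takes a step from $Y_t$ to a vertex $Y'_{t+1}$, and is then moved to $Y_{t+1}=\pi_{t+1}(Y'_{t+1})$.

Walks of this kind appear in the study of hitting times~\cite{PySo}, of mixing times~\cite{ChaDi}, and of large deviations on hyperbolic spaces~\cite{Gouezel}. The main theorem of~\cite{ARSY} states that if $\gamma\ge\frac1{d+1}$, then $|Y_t|$ stochastically dominates $|X_t|$ for each fixed $t$. Its proof goes through a majorization inequality. Related rearrangement inequalities on regular trees are due to Pruss~\cite{Pruss}.

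A \textbf{lag} is a function $h:\{1,2,\dots\}\to\N\cup\{\infty\}$. The value $\infty$ marks a time at which no comparison is made, and we set $(d-1)^{-\infty}=0$, also for $d=2$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\gamma\ge\frac1{d+1}$, and let $h$ be a lag with
\begin{equation}\label{eq:kraft}
\sum_{t\ge1}(d-1)^{-h(t)}\le1 .
\end{equation}
Then for every sequence $(\pi_t)$ of permutations there is a coupling of $(X_t)$ and $(Y_t)$ such that, almost surely,
\begin{equation}\label{eq:dom}
|Y_t|+h(t)\ge|X_t|\qquad\text{for all }t\ge1 .
\end{equation}
\end{theorem}

The main theorem of~\cite{ARSY} is the case in which $h$ is zero at one time and infinite at all others. Our proof does not use that result. For $d=2$, condition~\eqref{eq:kraft} allows only one finite value, so the new content is for $d>2$.

Call a lag \textbf{admissible} (for given $d$ and $\gamma$) if a coupling satisfying~\eqref{eq:dom} exists for every sequence of permutations. Condition~\eqref{eq:kraft} is sharp in two senses.

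\begin{theorem}\label{thm:sharp}
Let $d>2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $h_1,\dots,h_m\in\N$ satisfy $\sum_i(d-1)^{-h_i}>1$. Then there are $T$ and $\gamma\ge\frac1{d+1}$ such that no lag with $h(T+i)=h_i$ for $1\le i\le m$ is admissible.
\item For every $\gamma\in[0,1)$, every admissible lag $h$ satisfies $\sum_t(d-1)^{-h(t)}\le2(d-1)$. In particular, $h+2$ satisfies~\eqref{eq:kraft}.
\end{enumerate}
\end{theorem}

By (a), a finite list of values is admissible for all choices of times and all $\gamma\ge\frac1{d+1}$ if and only if it satisfies Kraft's inequality. For a fixed $\gamma$ we do not determine the admissible lags exactly, but (b) determines them up to an additive $2$. For example,
\[ h(t)=\big\lceil\log_{d-1}t+a\log_{d-1}\log(t+2)\big\rceil+C \]
is admissible for some integer $C$ if and only if $a>1$.

Theorem~\ref{thm:main} follows from a more general statement, in which the position of the permuted walk is measured by any functions with small enough sublevel sets.

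\begin{theorem}\label{thm:general}
Let $d\ge2$ and $\gamma\ge\frac1{d+1}$. Let $c_t\ge0$ satisfy $\sum_{t\ge0}c_t\le1$, and let $\ell_t:V\to\N\cup\{\infty\}$ satisfy
\begin{equation}\label{eq:thin}
|\{v:\ell_t(v)\le n\}|\le c_t|B_n|\qquad\text{for all }t,n\ge0 .
\end{equation}
Then for every sequence of permutations, and with $(Y_t)$ started at any vertex, there is a coupling such that almost surely $|X_t|\le\ell_t(Y_t)$ for all $t\ge0$.
\end{theorem}

\subsection{Non-lazy random walks}

When $\gamma<\frac1{d+1}$, Theorem~\ref{thm:main} fails already at $t=1$, because the root is then less likely than each of its neighbors. It becomes true again after a shift by $2$.

\begin{theorem}\label{thm:simple}
Let $d>2$ and $\gamma\in[0,1)$. If a lag $h$ satisfies~\eqref{eq:kraft}, then $h+2$ is admissible.
\end{theorem}

For $\gamma=0$ and a single time, this is \cite[Theorem~1.5]{ARSY}. Even in that case the $2$ can not be replaced by $1$. Indeed, if $\pi_1,\pi_2$ are the identity and $\pi_3$ exchanges the root with a vertex of depth $3$, then $\Pr[|Y_3|+1\le2]>\Pr[|X_3|\le2]$.

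\subsection{The speed process}

It was asked in \cite[Section~1.3]{ARSY} whether, for $d>2$, the walks can always be coupled so that $|Y_t|\ge|X_t|$ for all large $t$. This was proved there when all the $\pi_t$ are automorphisms, with a lead of $\sqrt t/\log^Ct$ for some constant $C$, and it was shown to fail for $d=2$. We answer the question for arbitrary permutations, and find exactly which leads are possible.

\begin{theorem}\label{thm:eventual}
Let $d>2$ and $\gamma\in[0,1)$, and let $g:\N\to[0,\infty)$ be non-decreasing.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sum_{t\ge1}g(t)^2/t^2<\infty$, then for every sequence of permutations there is a coupling such that, almost surely,
\begin{equation}\label{eq:lead}
|Y_t|\ge|X_t|+g(t)\qquad\text{for all large enough }t .
\end{equation}
\item If $\sum_{t\ge1}g(t)^2/t^2=\infty$ and every $\pi_t$ is the identity, then~\eqref{eq:lead} has probability zero in every coupling.
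\end{enumerate}
\end{theorem}

Thus a lead of $\sqrt t/\log^at$ can always be achieved if and only if $a>\frac12$.

\subsection{A coloring argument}

A simple observation explains the sum in~\eqref{eq:kraft}. Fix an end of the tree, so that each vertex has one parent and $d-1$ children. Give a step the color $+1$ if it goes to a child, $0$ if it stays in place, and $-1$ if it goes to the parent. Conditionally on the colors, a step of color $e$ multiplies the largest atom of the law of the walk by at most $(d-1)^{-e}$, and permutations do not change the largest atom. So if $W_t$ is the sum of the first $t$ colors and $d>2$, then $|Y_t|+h(t)<W_t$ has probability $O((d-1)^{-h(t)})$. A union bound now gives a comparison at all times, but one that may fail with positive probability.

To remove this failure probability we use two further ingredients. The first is a Markov chain $(R_t)$ such that $X_t$ is uniform in $B_{R_t}$ given $R_0,\dots,R_t$. This is a tree version of Pitman's $2M-X$ construction~\cite{Pitman}, and an instance of the set-valued duals of Diaconis and Fill~\cite{DiFi} and the evolving sets of Morris and Peres~\cite{MoPe}. The difference $R_t-|X_t|$ never decreases. The second ingredient, which is the main step, is a coupling of the permuted walk with the same chain, in which the \emph{largest deficit so far}, $\max_{s\le t}(R_s-\ell_s(Y_s))^+$, is conditionally dominated by $R_t-|X_t|$. We build it from colorings that are chosen anew at each step so as to favor the trajectories with the largest deficit.

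\section{Colorings}\label{sec:color}

From now on we write $b=d-1$ and $\beta_n=|B_n|$. Then $\beta_n=0$ for $n<0$, $\beta_0=1$, and
\begin{equation}\label{eq:beta}
\beta_{n+1}=b\beta_n+2\qquad\text{for }n\ge0 .
\end{equation}
Let $N(u)$ consist of $u$ and its $d$ neighbors. An \textbf{arc} is an ordered pair $(u,v)$ with $v\in N(u)$. It leaves $u$ and enters $v$, and it is a loop if $u=v$. We color arcs with the colors $+1,0,-1$, and we count them by vectors indexed by the colors in this order. Let
\[ w=(1,1,b),\qquad a_1=(b+2,0,0),\qquad a_2=(b,2,0),\qquad a_3=(b,1,1). \]
By~\eqref{eq:beta}, for every color $e$,
\begin{equation}\label{eq:count}
\begin{aligned}
a_1(e)+a_2(e)+(\beta_n-2)a_3(e)&=w(e)\beta_{n+e}\qquad\text{for }n\ge1,\\
a_1(e)&\le w(e)\beta_{e}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:color}
For any two distinct vertices $o_1,o_2$ there is a coloring $\chi_{o_1,o_2}$ of the arcs with the following properties. The arcs entering any vertex are counted by $w$. The arcs leaving $o_1$ are counted by $a_1$, those leaving $o_2$ by $a_2$, and those leaving any other vertex by $a_3$.
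\end{lemma}

\begin{proof}
Root the tree at $o_1$. Give color $+1$ to the arcs from parent to child and to the loop at $o_1$, color $0$ to all other loops, and color $-1$ to the arcs from child to parent. Only two counts are now wrong: the arcs entering $o_1$ are counted by $(1,0,b+1)$, and the arcs leaving $o_2$ by $a_3$.

Let $o_1=u_0,u_1,\dots,u_m=o_2$ be the path between the two vertices. Change the color of $(u_i,u_{i-1})$ from $-1$ to $0$ for $1\le i\le m$, and the color of the loop at $u_i$ from $0$ to $-1$ for $1\le i<m$. At an interior vertex of the path the changes cancel, both for entering and for leaving arcs. At the endpoints they correct the two wrong counts.
\end{proof}

We need a version in which the two special vertices are replaced by two distributions. Below, $P_i(u;v,e)$ is the probability that a particle of type $i$ at $u$ steps to $v$ and reports the color $e$.

\begin{prop}\label{prop:split}
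Let $\omega_1,\omega_2,\omega_3:V\to[0,1]$ be finitely supported, with $\omega_1+\omega_2+\omega_3\le1$ pointwise. Suppose that $\omega_1$ and $\omega_2$ each have total mass $1$. Then there are probability distributions $P_i(u;\cdot,\cdot)$ on $N(u)\times\{+1,0,-1\}$, defined whenever $\omega_i(u)>0$, such that
\begin{align}
\sum_eP_i(u;v,e)&=\frac1{d+1}&&\text{for all }v\in N(u),\label{eq:P1}\\
\sum_vP_i(u;v,e)&=\frac{a_i(e)}{d+1}&&\text{for all }e,\label{eq:P2}\\
\sum_{i,u}\omega_i(u)P_i(u;v,e)&\le\frac{w(e)}{d+1}&&\text{for all }v\in V\text{ and all }e.\label{eq:P3}
\end{align}
\end{prop}

\begin{proof}
There are random vertices $O_1,O_2$ with laws $\omega_1,\omega_2$ such that $O_1\ne O_2$ almost surely. Indeed, by the weighted form of Hall's theorem it suffices to check that $\omega_1(A)\le\omega_2(A')$ for every non-empty $A\subset V$, where $A'$ is the set of vertices that differ from some element of $A$. If $|A|\ge2$ then $A'=V$, and if $A=\{u\}$ the condition reads $\omega_1(u)\le1-\omega_2(u)$.

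Let $\chi=\chi_{O_1,O_2}$. For each $u$, the events
\[ E_1(u)=\{O_1=u\},\qquad E_2(u)=\{O_2=u\},\qquad E_3(u)=\{u\notin\{O_1,O_2\}\} \]
partition the probability space, and $\Pr[E_i(u)]\ge\omega_i(u)$. Define
\[ P_i(u;v,e)=\frac1{d+1}\,\Pr[\chi(u,v)=e\mid E_i(u)] . \]
Then~\eqref{eq:P1} is immediate, and~\eqref{eq:P2} holds because on $E_i(u)$ the arcs leaving $u$ are counted by $a_i$. Finally,
\[ \sum_{i,u}\omega_i(u)P_i(u;v,e)\le\frac1{d+1}\sum_{u\in N(v)}\Pr[\chi(u,v)=e]=\frac{w(e)}{d+1}. \qedhere \]
\end{proof}

\section{Lazy random walks}\label{sec:lazy}

We first reduce to a finite time interval and to one value of the laziness. The reduction is used again in Section~\ref{sec:simple}, so we state it in a general form. Given a sequence $s=(s_n)_{n\ge0}$ of positive numbers, call a family of functions $\ell_t:V\to\N\cup\{\infty\}$ \textbf{$s$-thin} if there are $c_t\ge0$ with $\sum_tc_t\le1$ and $|\{\ell_t\le n\}|\le c_ts_n$ for all $t,n$.

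\begin{lemma}\label{lem:reduce}
Fix $s$, a number $\kappa\ge0$ and a laziness $\gamma_0$. Suppose that for every finite $T$, every starting vertex $Y_0$, every sequence of permutations and every $s$-thin family, the walks with laziness $\gamma_0$ can be coupled so that $|X_t|\le\ell_t(Y_t)+\kappa$ for all $t\le T$. Then the same holds for every laziness $\gamma\in[\gamma_0,1)$, and also for $T=\infty$.
\end{lemma}

\begin{proof}
Let $T$ be finite. Declare each of the times $1,\dots,T$ active independently with probability $\frac{1-\gamma}{1-\gamma_0}$. A walk with laziness $\gamma$ is obtained by taking a step with laziness $\gamma_0$ at active times and no step at other times. Use the same active times $\tau_1<\dots<\tau_m$ for both walks, and condition on them. Put $\tau_0=0$ and $\tau_{m+1}=T+1$, and for $0\le j\le m$ let $\tilde X_j$ and $\tilde Y_j$ be the positions at time $\tau_{j+1}-1$.

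Then $(\tilde X_j)$ is an ordinary walk with laziness $\gamma_0$. The process $(\tilde Y_j)$ is a permuted walk with laziness $\gamma_0$, with a deterministic starting vertex and with permutations $\pi_{\tau_{j+1}-1}\cdots\pi_{\tau_j}$. For $\tau_j\le t<\tau_{j+1}$ we have $X_t=\tilde X_j$ and $Y_t=\sigma_t(\tilde Y_j)$, where $\sigma_t=(\pi_{\tau_{j+1}-1}\cdots\pi_{t+1})^{-1}$. The functions
\[ \tilde\ell_j=\min_{\tau_j\le t<\tau_{j+1}}\ell_t\circ\sigma_t \]
form an $s$-thin family, with constants $\tilde c_j=\sum_{\tau_j\le t<\tau_{j+1}}c_t$. Applying the hypothesis to this family and averaging over the active times gives the coupling up to time $T$.

Extend this coupling by running the walks independently after time $T$. Each $X_t$ and each $Y_t$ takes finitely many values, so these couplings are measures on one compact product of finite sets. Any subsequential weak limit as $T\to\infty$ is a coupling that satisfies the inequality at all times.
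\end{proof}

In the next two statements $\gamma=\frac1{d+1}$, so that a step from $u$ is uniform on $N(u)$. The \textbf{radius chain} is the Markov chain on $\N$ started at $0$ with transition probabilities $Q(0,1)=1$ and
\begin{equation}\label{eq:Q}
Q(r,r+e)=\frac{w(e)\beta_{r+e}}{(d+1)\beta_r}\qquad\text{for }r\ge1,\ e\in\{+1,0,-1\}.
\end{equation}
These sum to $1$ by~\eqref{eq:count}. Formula~\eqref{eq:Q} is also valid for $r=0$ and $e=+1$. We abbreviate $R_{\le t}=(R_0,\dots,R_t)$.

\begin{lemma}\label{lem:pitman}
The ordinary walk can be coupled with the radius chain $(R_t)$ so that the following hold, where $M_t=R_t-|X_t|$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given $R_{\le t}$, the vertex $X_t$ is uniform in $B_{R_t}$.
\item For every $t$, either $M_t=M_{t+1}$ or $M_t=\max\{R_t,R_{t+1}\}-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1$ be a neighbor of $v_0$, and let $\chi=\chi_{v_0,v_1}$ be the coloring constructed in Lemma~\ref{lem:color}. Explicitly, $\chi(u,v)=|v|-|u|$, except that $\chi(v_0,v_0)=1$ and $\chi(v_1,v_0)=0$. Define $R_t=\sum_{j=1}^t\chi(X_{j-1},X_j)$.

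We prove (a) by induction, and identify the law of $(R_t)$ at the same time. Condition on $R_{\le t}$, with $R_t=r$. If $r=0$ then $X_t=v_0$, so $R_{t+1}=1$ and $X_{t+1}$ is uniform in $B_1$. If $r\ge1$, then
\[ \Pr[X_{t+1}=v,\,R_{t+1}=r+e\mid R_{\le t}]=\frac{|\{u\in B_r\cap N(v):\chi(u,v)=e\}|}{(d+1)\beta_r}=\frac{w(e)\mathbf 1_{\{v\in B_{r+e}\}}}{(d+1)\beta_r}. \]
For $v\ne v_0$, the last equality holds because the $w(e)$ arcs of color $e$ entering $v$ all come from depth $|v|-e$. For $v=v_0$ it holds because $N(v_0)\subset B_r$ and $r+e\ge0$. This gives the transition probabilities~\eqref{eq:Q}, and (a) at time $t+1$.

For (b), note that $M_{t+1}=M_t$ unless the walk uses one of the two exceptional arcs. If it does, then $R_{t+1}\ge R_t$ and $X_{t+1}=v_0$, so $M_t=M_{t+1}-1=R_{t+1}-1$.
\end{proof}

The next proposition is the counterpart of Lemma~\ref{lem:pitman} for the permuted walk.

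\begin{prop}\label{prop:key}
Let $(\ell_t)$ and $(c_t)$ be as in Theorem~\ref{thm:general}, and put $C_t=c_0+\dots+c_t$. The permuted walk, started at any vertex, can be coupled with the radius chain $(R_t)$ so that, with
\[ K_t=\max_{0\le j\le t}\big(R_j-\ell_j(Y_j)\big)^+, \]
the following hold almost surely for every $t\ge0$:
\begin{align}
\Pr[Y_t=v\mid R_{\le t}]&\le1/\beta_{R_t}&&\text{for all }v\in V,\label{eq:I1}\\
\Pr[K_t\ge k\mid R_{\le t}]&\le C_t\,\beta_{R_t-k}/\beta_{R_t}&&\text{for all integers }k\ge1,\label{eq:I2}\\
K_t&\le\max\{R_t,R_{t+1}\}-1.\label{eq:I3}
\end{align}
\end{prop}

\begin{proof}
We build the coupling one step at a time. At time $0$ we have $R_0=K_0=0$, so~\eqref{eq:I1} and~\eqref{eq:I2} hold. Suppose that the coupling is defined up to time $t$ and satisfies~\eqref{eq:I1} and~\eqref{eq:I2}. For the rest of the proof, all probabilities are conditional on a fixed value of $R_{\le t}$. Write $r=R_t$ and $C=C_t\le1$. By~\eqref{eq:I2} with $k=r+1$, we have $K_t\le r$.

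We shall define a vertex $Y'$ and a color $\eps$ such that $Y'$ is uniform on $N(Y_t)$ given the entire past, $\Pr[\eps=e]=Q(r,r+e)$, and
\begin{align}
\Pr[Y'=v,\,\eps=e]&\le\frac{w(e)}{(d+1)\beta_r}&&\text{for all }v,e,\label{eq:S1}\\
\Pr[K_t\ge k,\,\eps=e]&\le\frac{C\,w(e)\beta_{r+e-k}}{(d+1)\beta_r}&&\text{for all }k\ge1\text{ and all }e,\label{eq:S2}\\
\eps&=+1&&\text{whenever }K_t=r.\label{eq:S3}
\end{align}
Let us see that this suffices. Set $Y_{t+1}=\pi_{t+1}(Y')$ and $R_{t+1}=r+\eps$. Both processes then have the correct transition probabilities. Property~\eqref{eq:I3} follows from $K_t\le r$ and~\eqref{eq:S3}. Dividing~\eqref{eq:S1} by $Q(r,r+e)$, when this is positive, gives~\eqref{eq:I1} at time $t+1$, since $\pi_{t+1}$ is a bijection. Finally, if $K_{t+1}\ge k\ge1$, then either $K_t\ge k$ or $\ell_{t+1}(Y_{t+1})\le R_{t+1}-k$. We bound the first possibility by~\eqref{eq:S2}, and the second by~\eqref{eq:thin} and~\eqref{eq:I1} at time $t+1$. This gives
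\[ \Pr[K_{t+1}\ge k\mid\eps=e]\le C\,\frac{\beta_{r+e-k}}{\beta_{r+e}}+c_{t+1}\frac{\beta_{r+e-k}}{\beta_{r+e}}, \]
which is~\eqref{eq:I2} at time $t+1$.

It remains to define $(Y',\eps)$. If $r=0$, let $Y'$ be a fresh uniform element of $N(Y_t)$ and let $\eps=+1$. Since $K_t=0$, all the requirements hold. Assume from now on that $r\ge1$.

We first rank the trajectories by their deficit, largest first. Given the past, if $K_t=k$, sample $U$ uniformly from the interval
\[ \big(\beta_r\Pr[K_t>k],\ \beta_r\Pr[K_t\ge k]\big]. \]
Then $U$ is uniform on $(0,\beta_r]$, and by~\eqref{eq:I2},
\begin{equation}\label{eq:rank}
K_t\ge k\quad\Longrightarrow\quad U\le C\beta_{r-k}\qquad\text{for }k\ge1 .
\end{equation}
Define the type of the trajectory by
\[
I=\begin{cases}
1&\text{if }U\in(0,C]\cup\big(\beta_r-(1-C),\ \beta_r\big],\\
2&\text{if }U\in(C,2C]\cup\big(\beta_r-2(1-C),\ \beta_r-(1-C)\big],\\
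3&\text{otherwise.}
\end{cases}
\]
Since $\beta_r\ge2$, we have
\begin{equation}\label{eq:room}
2C\le C\beta_r\le\beta_r-2(1-C).
\end{equation}
So the type is well defined, and the three types occupy lengths $1$, $1$ and $\beta_r-2$. By~\eqref{eq:I1}, the functions $\omega_i(u)=\beta_r\Pr[Y_t=u,\,I=i]$ satisfy the assumptions of Proposition~\ref{prop:split}. Given the past and $U$, sample $(Y',\eps)$ from $P_I(Y_t;\cdot,\cdot)$.

By~\eqref{eq:P1}, $Y'$ is uniform on $N(Y_t)$ given the past, and~\eqref{eq:P3} is exactly~\eqref{eq:S1}. By~\eqref{eq:P2}, given the past and $U$, the color is $e$ with probability $a_I(e)/(d+1)$. Hence~\eqref{eq:count} with $n=r$ gives $\Pr[\eps=e]=Q(r,r+e)$. If $K_t=r$, then $U\le C$ by~\eqref{eq:rank}, so $I=1$ and therefore $\eps=+1$. This proves~\eqref{eq:S3}.

In~\eqref{eq:S2} we may assume $k\le r$. Put $n=r-k$. By~\eqref{eq:room}, the three types occupy lengths $C$, $C$ and $C(\beta_n-2)$ inside $(0,C\beta_n]$ if $n\ge1$, and lengths $C$, $0$ and $0$ if $n=0$. In both cases~\eqref{eq:rank} and~\eqref{eq:count} give
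\[ \Pr[K_t\ge k,\,\eps=e]\le\Pr[U\le C\beta_n,\,\eps=e]\le\frac{C\,w(e)\beta_{n+e}}{(d+1)\beta_r}. \qedhere \]
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:reduce}, we may take $\gamma=\frac1{d+1}$ and work up to a finite time $T$. Sample $R_{\le T}$ from the radius chain. Given $R_{\le T}$, Lemma~\ref{lem:pitman} provides a conditional law for $(X_t)_{t\le T}$, and Proposition~\ref{prop:key} provides one for $(Y_t)_{t\le T}$. Under these laws, for every $k\ge1$,
\[ \Pr[K_T\ge k\mid R_{\le T}]\le\frac{\beta_{R_T-k}}{\beta_{R_T}}=\Pr[M_T\ge k\mid R_{\le T}]. \]
We can therefore couple the two conditional laws so that $K_T\le M_T$.

We claim that then $K_t\le M_t$ for all $t\le T$. Suppose that $K_{t+1}\le M_{t+1}$. If $M_t=M_{t+1}$, then $K_t\le K_{t+1}\le M_t$. Otherwise $M_t=\max\{R_t,R_{t+1}\}-1$ by Lemma~\ref{lem:pitman}(b), and $K_t\le M_t$ by~\eqref{eq:I3}. The claim follows by backward induction. Consequently, for all $t\le T$,
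\[ |X_t|=R_t-M_t\le R_t-K_t\le\ell_t(Y_t). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell_0\equiv\infty$ and $c_0=0$. For $t\ge1$ let $\ell_t(v)=|v|+h(t)$ and $c_t=b^{-h(t)}$. By~\eqref{eq:beta}, $\beta_{n-j}\le b^{-j}\beta_n$ for all $n,j\ge0$. So~\eqref{eq:thin} holds, and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{remark}
The majorization theorem \cite[Theorem~1.3]{ARSY} also follows from this construction. By~\eqref{eq:I1}, $\Pr[Y_t\in J]\le\E\min\{1,|J|/\beta_{R_t}\}$ for every finite $J\subset V$. By Lemma~\ref{lem:pitman}(a), the right side equals $\Pr[X_t\in J^*]$, where $J^*$ consists of $|J|$ vertices closest to the root.
\end{remark}

\section{Simple random walks}\label{sec:simple}

For the simple walk there are no loops, and we use only the colors $+1$ and $-1$. Balls are replaced, as in~\cite{ARSY}, by the sets
\[ B'_n=\{v\in B_n:|v|\equiv n\bmod 2\}. \]
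Their sizes are $\beta'_n=1+b+\dots+b^n$ for $n\ge0$, and $\beta'_n=0$ for $n<0$. Thus $\beta'_{n+1}=b\beta'_n+1$ for $n\ge-1$. We keep $w(+1)=1$ and $w(-1)=b$, and we let $a'_1=(b+1,0)$ and $a'_2=(b,1)$, indexed by $(+1,-1)$. In place of~\eqref{eq:count} we have
\begin{equation}\label{eq:count2}
a'_1(e)+(\beta'_n-1)a'_2(e)=w(e)\beta'_{n+e}\qquad\text{for }n\ge0 .
\end{equation}
One special vertex is now enough.

\begin{lemma}\label{lem:color2}
For every vertex $o$ there is a coloring $\chi'_o$ of the non-loop arcs such that the arcs entering any vertex are counted by $(1,b)$, the arcs leaving $o$ by $a'_1$, and the arcs leaving any other vertex by $a'_2$.
\end{lemma}

\begin{proof}
Give color $+1$ to the arcs pointing away from $o$ and color $-1$ to the others. The only wrong count is that of the arcs entering $o$, which is $(0,b+1)$. Take an infinite ray $o=u_0,u_1,u_2,\dots$, and for every odd $i$ exchange the colors of $(u_i,u_{i-1})$ and $(u_i,u_{i+1})$. No count of leaving arcs changes. For even $i\ge2$, the two changes to arcs entering $u_i$ cancel. The count of arcs entering $o$ becomes $(1,b)$.
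\end{proof}

\begin{prop}\label{prop:simple}
Let $\gamma\in[0,1)$, and let $(\ell_t)$ be $\beta'$-thin. For every sequence of permutations and every starting vertex $Y_0$, there is a coupling such that almost surely $|X_t|\le\ell_t(Y_t)+1$ for all $t$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:reduce}, we may take $\gamma=0$ and work up to a finite time $T$. The radius chain now starts at $0$ and has transition probabilities
\[ Q'(r,r+e)=\frac{w(e)\beta'_{r+e}}{d\beta'_r}\qquad\text{for }r\ge0,\ e=\pm1 . \]

We first couple it with the ordinary walk. Fix a neighbor $v_1$ of $v_0$, and let $\chi(u,v)=|v|-|u|$, except that $\chi(v_1,v_0)=+1$. Every vertex is entered by $w(e)$ arcs of color $e$. Let $R_t=\sum_{j=1}^t\chi(X_{j-1},X_j)$ and $M_t=R_t-|X_t|$. The number of arcs of color $e$ from $B'_r$ to a vertex $v$ is $w(e)\mathbf 1_{\{v\in B'_{r+e}\}}$. For $v\ne v_0$, this is because the arcs of color $e$ entering $v$ come from depth $|v|-e$. For $v=v_0$, both quantities equal $w(e)$ if $r$ is odd and $0$ if $r$ is even. It follows by induction that $(R_t)$ is the radius chain, and that $X_t$ is uniform in $B'_{R_t}$ given $R_{\le t}$. In particular,
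\begin{equation}\label{eq:Meven}
\Pr[M_T\ge k\mid R_{\le T}]=\beta'_{R_T-k}/\beta'_{R_T}\qquad\text{for even }k\ge0 .
\end{equation}
Moreover, if $M_t\ne M_{t+1}$ then $X_t=v_1$, and so $M_t=R_t-1$.

Next we couple the radius chain with the permuted walk so that, with $K_t$ and $C_t$ as in Proposition~\ref{prop:key},
\begin{equation}\label{eq:Isimple}
\Pr[Y_t=v\mid R_{\le t}]\le\frac1{\beta'_{R_t}}\qquad\text{and}\qquad\Pr[K_t\ge k\mid R_{\le t}]\le C_t\frac{\beta'_{R_t-k}}{\beta'_{R_t}}
\end{equation}
for all $v$ and all $k\ge1$. The second bound implies $K_t\le R_t$. Both bounds hold at time $0$. Assume them at time $t$, condition on $R_{\le t}$, and write $r=R_t$ and $C=C_t$. As before, sample $U$ uniform on $(0,\beta'_r]$ so that $K_t\ge k\ge1$ implies $U\le C\beta'_{r-k}$. Let $I=1$ if $U\le C$ or $U>\beta'_r-(1-C)$, and let $I=2$ otherwise. Since $C\le C\beta'_r\le\beta'_r-(1-C)$, the two types occupy total lengths $1$ and $\beta'_r-1$. Inside $(0,C\beta'_n]$, for $0\le n\le r$, they occupy lengths $C$ and $C(\beta'_n-1)$.

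Let $\omega_i(u)=\beta'_r\Pr[Y_t=u,\,I=i]$, so that $\omega_1+\omega_2\le1$ and $\omega_1$ has total mass $1$. On an auxiliary probability space, let $O$ have law $\omega_1$, and put $E_1(u)=\{O=u\}$ and $E_2(u)=\{O\ne u\}$. Then $\Pr[E_i(u)]\ge\omega_i(u)$. For neighbors $u,v$ with $\omega_i(u)>0$, define
\[ P_i(u;v,e)=\tfrac1d\,\Pr[\chi'_O(u,v)=e\mid E_i(u)], \]
and sample $(Y',\eps)$ from $P_I(Y_t;\cdot,\cdot)$. Given the past and $U$, the vertex $Y'$ is a uniform neighbor of $Y_t$, and $\eps=e$ with probability $a'_I(e)/d$. By~\eqref{eq:count2}, $\Pr[\eps=e]=Q'(r,r+e)$, and for $1\le k\le r$,
\[ \Pr[K_t\ge k,\,\eps=e]\le\Pr[U\le C\beta'_{r-k},\,\eps=e]=\frac{C\,w(e)\beta'_{r+e-k}}{d\beta'_r}. \]
By Lemma~\ref{lem:color2},
\[ \Pr[Y'=v,\,\eps=e]\le\frac1{d\beta'_r}\sum_{u\sim v}\Pr[\chi'_O(u,v)=e]=\frac{w(e)}{d\beta'_r}. \]
Set $Y_{t+1}=\pi_{t+1}(Y')$ and $R_{t+1}=r+\eps$. Dividing the last two bounds by $Q'(r,r+e)$, and using $|\{\ell_{t+1}\le r+e-k\}|\le c_{t+1}\beta'_{r+e-k}$, gives~\eqref{eq:Isimple} at time $t+1$.

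Finally we join the two couplings. By~\eqref{eq:Meven} and~\eqref{eq:Isimple}, $M_T$ stochastically dominates $2\lfloor K_T/2\rfloor$ given $R_{\le T}$. So we can couple the two conditional laws with $K_T\le M_T+1$. This inequality passes from time $t+1$ to time $t$. Indeed, either $M_t=M_{t+1}$ and we use $K_t\le K_{t+1}$, or $M_t+1=R_t\ge K_t$. Hence $|X_t|=R_t-M_t\le R_t-K_t+1\le\ell_t(Y_t)+1$ for all $t\le T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Since $b\ge2$, we have $\beta_{m-1}=\beta'_{m-1}+\beta'_{m-2}\le2\beta'_{m-1}\le\beta'_m$ for every integer $m$. Let $\ell_0\equiv\infty$, and $\ell_t(v)=|v|+h(t)+1$ for $t\ge1$. When $h(t)$ is finite,
\[ |\{\ell_t\le n\}|=\beta_{n-h(t)-1}\le\beta'_{n-h(t)}\le b^{-h(t)}\beta'_n . \]
So $(\ell_t)$ is $\beta'$-thin, and Proposition~\ref{prop:simple} applies.
\end{proof}

\section{Exceptional times}

In this section $d>2$. We first prove Theorem~\ref{thm:sharp}, by constructing permutations that force the permuted walk to fall behind at some time. We then prove Theorem~\ref{thm:eventual}, which shows that in a suitable coupling this happens only finitely often.

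\subsection{Forcing an exceptional time}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Since $\beta_{n-h_i}/\beta_n\to b^{-h_i}$ as $n\to\infty$, we can fix $n$ with $\sum_i\beta_{n-h_i}>\beta_n$. Let $u$ be a vertex of depth $n+1$. Partition $B_n\cup\{u\}$ into possibly empty sets $J_1,\dots,J_m$ with $|J_i|\le\beta_{n-h_i}$. Let $T$ be large and $\gamma=1-1/T$. Take $\pi_t$ to be the identity for $t\le T$, and choose the next $m$ permutations so that $\pi_{T+i}\cdots\pi_{T+1}$ maps $J_i$ into $B_{n-h_i}$ for each $i$.

With probability at least $1-m/T$, all the steps at times $T+1,\dots,T+m$ stay in place. Therefore
\begin{align*}
\Pr\big[\min_i(|Y_{T+i}|+h_i)\le n\big]&\ge\Pr[X_T\in B_n]+\Pr[X_T=u]-m/T,\\
\Pr\big[\min_i|X_{T+i}|\le n\big]&\le\Pr[X_T\in B_n]+m/T .
\end{align*}
The number of moves up to time $T$ converges in law to a Poisson variable of mean $1$, so $\Pr[X_T=u]$ stays bounded away from $0$ as $T\to\infty$. For large $T$ the first probability thus exceeds the second, which is incompatible with~\eqref{eq:dom}.
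\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $h$ be admissible, and let $F_t=\{v:|v|+h(t)<t\}$. This is the ball $B_{t-h(t)-1}$, and is empty if $h(t)=\infty$. We construct permutations $\pi_t$ and finite connected sets $A_t$, starting from $A_0=\{v_0\}$, such that $Y_t\in A_t$ whenever $Y_j\notin F_j$ for all $1\le j\le t$.

Suppose that $A_{t-1}$ is non-empty and connected. It spans $|A_{t-1}|-1$ edges, so the set $N(A_{t-1})=\bigcup_{u\in A_{t-1}}N(u)$ has size $b|A_{t-1}|+2$. If this is at most $|F_t|$, let $\pi_t$ map $N(A_{t-1})$ into $F_t$, and stop. Otherwise let $A_t$ be a path disjoint from $F_t$ with
\[ |A_t|=b|A_{t-1}|+2-|F_t| \]
vertices, and let $\pi_t$ map $N(A_{t-1})$ onto $F_t\cup A_t$.

If the construction stops at time $T$, then almost surely $|Y_t|+h(t)<t$ for some $t\le T$. But with positive probability $|X_t|=t$ for all $t\le T$, contradicting admissibility. So the construction never stops.

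Put $\alpha=2/(b-1)$. Then $|A_t|+\alpha=b(|A_{t-1}|+\alpha)-|F_t|$. Dividing by $b^t$ and summing gives
\[ \sum_{t\ge1}b^{-t}|F_t|\le1+\alpha . \]
We have $\beta_n\ge(1+\alpha)b^n-\alpha$ for every integer $n$: there is equality for $n\ge0$, and the right side is negative for $n<0$. Hence
\[ \frac{1+\alpha}b\sum_{t\ge1}b^{-h(t)}\le1+\alpha+\frac\alpha{b-1}\le2(1+\alpha). \]
Thus $\sum_tb^{-h(t)}\le2b\le b^2$.
\end{proof}

\subsection{Finitely many exceptional times}

We follow the plan proposed in \cite[Section~5.2]{ARSY}. The permuted walk is compared with an auxiliary ordinary walk up to a logarithmic error, and the auxiliary walk is coupled to run ahead of $(X_t)$. Theorem~\ref{thm:simple} supplies the first step for arbitrary permutations. For a sharp form of the second step we use two classical results, which we state for sequences with values in a finite set.

\begin{itemize}
\item Kakutani's theorem~\cite{Kakutani}: if $\mu_t$ and $\nu_t$ have the same support for each $t$, and $\sum_t\sum_x\big(\sqrt{\mu_t(x)}-\sqrt{\nu_t(x)}\big)^2<\infty$, then the product measures $\prod_t\mu_t$ and $\prod_t\nu_t$ are mutually absolutely continuous.
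\item Goldstein's theorem~\cite{Goldstein} (see also \cite[Chapter~4]{Thorisson}): if the laws of two random sequences agree on the tail $\sigma$-field, then the sequences can be coupled so that almost surely they coincide from some time on.
\end{itemize}

Let $\xi_1,\xi_2,\dots$ be independent and equal to $+1,0,-1$ with probabilities $bq,\gamma,q$, where $q=(1-\gamma)/d$. Let $W_t=\xi_1+\dots+\xi_t$, and define $D_0=0$ and $D_t=|D_{t-1}+\xi_t|$. Then $(D_t)$ has the law of $(|X_t|)$. Since $b>1$, almost surely $D_t\ge W_t\to\infty$. The difference $D_t-W_t$ can change only in a step taken from $D_{t-1}=0$, so it is eventually constant. Thus any ordinary walk can be equipped, on an extended probability space, with a \textbf{driving sequence} $(\xi_t)$ such that
\begin{equation}\label{eq:drive}
\sup_t\big||X_t|-W_t\big|<\infty\qquad\text{almost surely.}
\end{equation}

\begin{lemma}\label{lem:ahead}
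Let $G:\N\to[0,\infty)$ be non-decreasing and unbounded, with $\sum_{t\ge1}G(t)^2/t^2<\infty$. Then two ordinary walks $(X_t)$ and $(X'_t)$ can be coupled so that almost surely $|X'_t|\ge|X_t|+G(t)$ for all large $t$.
\end{lemma}

\begin{proof}
By monotonicity, the summability assumption is equivalent to $\sum_n2^{-n}G(2^n)^2<\infty$. Define
\[ \delta_t=\min\{q/2,\ 2^{-n}G(2^{n+2})\}\quad\text{for }2^n\le t<2^{n+1},\qquad\Delta_t=\delta_1+\dots+\delta_t . \]
Then $\sum_t\delta_t^2<\infty$. For large $n$ the minimum is attained by its second term, and so $\Delta_t\ge G(2^{n+2})\ge G(t)$ for $2^{n+1}\le t<2^{n+2}$. In particular $\Delta_t\to\infty$.

Let $(\xi_t)$ drive $(X_t)$. Form $(\eta_t)$ from $(\xi_t)$ by changing each $\xi_t=-1$ to $+1$, independently with probability $\delta_t/q$. The events $\{\eta_t\ne\xi_t\}$ are independent and have probabilities $\delta_t$. By the strong law for independent indicators, almost surely
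\[ \sum_{j\le t}(\eta_j-\xi_j)=(2+o(1))\Delta_t . \]
The $\eta_t$ are independent, with laws $(bq+\delta_t,\gamma,q-\delta_t)$. By Kakutani's theorem, the laws of $(\eta_t)$ and $(\xi_t)$ have the same null sets. By Kolmogorov's zero--one law, they therefore agree on the tail $\sigma$-field. By Goldstein's theorem, we can extend the probability space to carry a copy $(\xi'_t)$ of $(\xi_t)$ with $\xi'_t=\eta_t$ for all large $t$. Let $(X'_t)$ be an ordinary walk driven by $(\xi'_t)$. By~\eqref{eq:drive}, almost surely $|X'_t|-|X_t|=(2+o(1))\Delta_t$, and this is at least $G(t)$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eventual}]
For (a), let $h(t)=\lceil2\log_b(t+1)\rceil$, which satisfies~\eqref{eq:kraft}. By Theorem~\ref{thm:simple}, $(Y_t)$ can be coupled with an ordinary walk $(X'_t)$ so that $|Y_t|\ge|X'_t|-h(t)-2$ for all $t\ge1$. By Lemma~\ref{lem:ahead} with $G=g+h+2$, the walk $(X'_t)$ can be coupled with $(X_t)$ so that $|X'_t|\ge|X_t|+G(t)$ for large $t$. Taking $(X_t)$ and $(Y_t)$ conditionally independent given $(X'_t)$ gives~\eqref{eq:lead}.

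For (b), both walks are ordinary. Take any coupling, and equip the walks with driving sequences, whose partial sums we call $W_t$ for $(X_t)$ and $W'_t$ for $(Y_t)$. Let
\[ \lambda_n=\min\{1,\,2^{-n/2}g(2^n)\}\qquad\text{and}\qquad\Lambda_m=\sum_{n=0}^m\lambda_n^2 . \]
The assumption on $g$ gives $\Lambda_m\to\infty$. Define $L_m=\sum_{n=0}^m\lambda_n2^{-n/2}W_{2^n}$, and define $L'_m$ in the same way from $W'$. These two variables have the same law, and
\[ \operatorname{Var}L_m\le\sum_{j,n=0}^m\lambda_j\lambda_n2^{-|j-n|/2}\le6\Lambda_m . \]
Hence $(L'_m-L_m)/\Lambda_m\to0$ in probability, whatever the coupling.

On the event~\eqref{eq:lead}, by~\eqref{eq:drive} there is almost surely a finite $Z\ge0$ such that $W'_t-W_t\ge g(t)-Z$ for all $t$. Since $\sum_n2^{-n/2}<4$, this gives $L'_m-L_m\ge\Lambda_m-4Z$ for all $m$. So $\liminf_m(L'_m-L_m)/\Lambda_m\ge1$ on this event, which must therefore have probability zero.
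\end{proof}

\end{document}
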